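\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,microtype}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tV}{\mathsf{2V}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sint}{\Sigma_{\mathit{int}}}

\newcommand{\rpush}[1][a]{\ensuremath{\textsf{rightpush}(#1)}}
\newcommand{\lpush}[1][a]{\ensuremath{\textsf{leftpush}(#1)}}
\newcommand{\rpop}{\ensuremath{\textsf{rightpop}()}}
\newcommand{\lpop}{\ensuremath{\textsf{leftpop}()}}
\newcommand{\query}{\ensuremath{\textsf{query}()}}

\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[A Simple Constant-Latency Sliding Window Algorithm]
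{A Simple Constant-Latency Sliding Window Algorithm for Visibly Pushdown Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ganardi, Jachiet, Lohrey and Schwentick showed that membership in a fixed
visibly pushdown language can be maintained in constant worst-case time while
letters are inserted and deleted at both ends of a word. Their algorithm stores
a parse tree whose nodes carry resizable, deamortized deques, and it occupies
$\bigO(n \log n)$ bits for window size $n$. We give a short self-contained proof
that needs neither a tree nor resizing. We first solve the problem under the
promise that the window never moves past a fixed point, and then remove the
promise by a standard rebuilding argument. The resulting algorithm consists of a
fixed number of stacks and counters and uses only $\bigO(n)$ bits. This is
optimal and answers a question of the same authors.
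\end{abstract}

\maketitle

\section{Introduction}

\topic{Sliding window algorithms}
A sliding window algorithm for a language $L$ keeps track of a changing word,
the \emph{window}, and reports on demand whether this word lies in $L$. In the
\emph{two-way variable-size model} ($\tV$ for short), letters may be inserted and
deleted at both ends in any order. An algorithm for this model also serves the
more restrictive one-way and fixed-size models. Its \emph{latency} is the
worst-case time for one operation. Latency and space are measured in terms of the
largest window size $n$ seen so far, on a unit-cost RAM with word size
$\bigO(\log n)$.

\topic{Constant latency for regular and visibly pushdown languages}
The main algorithmic result of Ganardi, Jachiet, Lohrey and Schwentick is that
every visibly pushdown language has a $\tV$-algorithm with constant latency. The
space bound is $\bigO(n \log n)$ bits in general \cite[Theorem~16]{GJLS22} and
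$\bigO(n)$ bits for regular languages \cite[Corollary~6]{GJLS22}. Whether
$\bigO(n)$ bits always suffice is asked in \cite[Section~5]{GJLS22}.

Their proof has three layers. The first maintains the product of a deque of
monoid elements, assuming a known bound on its length. It stores partial
products around a position called the guardian and prepares the next guardian in
the background. The second layer removes the length bound by another background
process, which doubles or halves the capacity. The third represents the window
by two lists and a collection of parse trees with four types of nodes, where
each list of siblings is a separate instance of the first two layers. Updates
are implemented by four auxiliary tree operations and, up to symmetry, eleven
cases.

\topic{Content of the paper}
We give a simpler proof, which also yields $\bigO(n)$ bits for all visibly
pushdown languages (Theorem~\ref{thm-vpl}). In Section~\ref{sec-model} we define
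\emph{anchored} windows. These have the form $uv$, where the left operations act
only on $u$ and the right operations act only on $v$. Anchored windows are easy
to handle, because every deletion just takes back an insertion on the same side.
In Section~\ref{sec-reg} we show that an algorithm for anchored windows can be
turned into one for arbitrary windows (Lemma~\ref{lemma-anchor}). This is our
only deamortization argument, and the result for regular languages follows from
it at once.

The new step, in Section~\ref{sec-vpl}, is to apply the same lemma a second
time, now to the whole algorithm for a visibly pushdown language. A well-nested
factor of $u$ or of $v$ can then be collapsed to its effect on the states of the
automaton, since it will only be taken apart in the reverse order of its
construction. The matching pairs that connect $u$ with $v$ are nested around the
anchor, so they form a single stack. What remains on either side is an instance
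of the regular case. Thus one product formula (Lemma~\ref{lemma-product})
replaces the parse trees, and two deques replace the unbounded family of deques.

No result of \cite{GJLS22} is used in the proofs. We do not revisit the other
topics of that paper, namely smaller word sizes, one-counter languages and
latency lower bounds.

\topic{Related work}
The tools of Section~\ref{sec-reg} are known. Lemma~\ref{lemma-anchor} is an
instance of global rebuilding \cite{Overmars83}, as used for real-time deques by
Gajewska and Tarjan \cite{GajewskaT86} and by Chuang and Goldberg
\cite{ChuangG93}. It can be read as the guardian argument of \cite{GJLS22},
stated for an arbitrary anchored algorithm. An amortized black-box
transformation of this kind for heaps appears in \cite[Lemma~3.17]{HHRT26}.
Keeping partial products on two stacks is folklore; Tangwongsan, Hirzel and
Schneider \cite{TangwongsanHS17} made it run in constant worst-case time for
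one-way windows.

Describing a well-nested word by its effect on states is standard
\cite{AlurM04}. We take the factorization \eqref{eq-fact} and its evaluation in
Lemma~\ref{lemma-summary}(a) from \cite{GJLS22}; see also \cite{Ganardi19}.
Pairing the open brackets of a left factor with the closing brackets of a right
factor is familiar from dynamic algorithms for Dyck languages
\cite{FrandsenHMRS95}.

\section{Sliding window model} \label{sec-model}

Let $\Sigma$ be a finite alphabet and let $\psi$ be a function from $\Sigma^*$
to a finite set. A \emph{$\tV$-algorithm} for $\psi$ maintains a window
$w \in \Sigma^*$, which is empty at the start. The \emph{updates} $\lpush$ and
$\rpush$ turn $w$ into $aw$ and $wa$, and the updates $\lpop$ and $\rpop$ delete
the first and the last letter of $w$, if there is one. The operation $\query$
returns $\psi(w)$. An algorithm for a language is an algorithm for its
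characteristic function. Throughout, $n$ is the largest length that the window
has had so far (or $2$, if that is larger), and constants may depend on $\psi$.

\topic{Anchored model}
In the \emph{anchored model} the window is given as $w = uv$, and both
\emph{halves} $u$ and $v$ are empty at the start. The point between them is the
\emph{anchor}. The updates $\lpush$ and $\lpop$ are applied to $u$, the updates
$\rpush$ and $\rpop$ are applied to $v$, and popping from an empty half is
forbidden. A query returns $\psi(uv)$. An algorithm for this model is called
\emph{anchored}.

\topic{Word RAM model}
We use the machine model of \cite{GJLS22}. Registers have at most
$\bigO(\log n)$ bits and may be shorter, operations on registers have unit cost,
and space is the total number of bits. All our algorithms have the following
restricted form. An anchored algorithm or $\tV$-algorithm is \emph{flat} if
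\begin{itemize}
\item its memory consists of a fixed number of stacks over finite alphabets,
each of height $\bigO(n)$, and a fixed number of integer counters of absolute
value $\bigO(n)$, and
\item every operation, as well as initialization to the empty window, takes
$\bigO(1)$ steps.
\end{itemize}
In one step the algorithm may push to, pop from or empty a stack, read the
height of a stack or its entry at a given height, or add, subtract, halve or
compare counters.

\begin{lemma} \label{lemma-ram}
A flat algorithm can be run on a RAM with word size $\bigO(\log n)$, latency
$\bigO(1)$ and space complexity $\bigO(n)$.
\end{lemma}

\begin{proof}
Let there be $s$ stacks, numbered from $0$ to $s-1$. Put entry $i$ of stack $j$
at address $si+j$ of an array of constant-size registers. Keep the counters and
the stack heights in registers of $\bigO(\log n)$ bits, and empty a stack by
setting its height to zero. Each step takes constant time, and only the first
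$\bigO(n)$ cells of the array are ever used. The layout does not depend on $n$,
so $n$ need not be known in advance.
\end{proof}

\section{Regular languages} \label{sec-reg}

We treat regular languages through morphisms into finite monoids, since this is
the form needed in Section~\ref{sec-vpl}.

\begin{theorem} \label{thm-monoid}
Let $\Delta$ be a finite alphabet and $\calM$ a finite monoid. Every morphism
$\pi \colon \Delta^* \to \calM$ has a flat $\tV$-algorithm.
\end{theorem}

The proof rests on the following reduction to the anchored model.

\begin{lemma} \label{lemma-anchor}
Every function that has a flat anchored algorithm also has a flat
$\tV$-algorithm.
\end{lemma}

\begin{proof}
We may assume that the anchored algorithm also keeps its two halves on two
stacks, so that any letter of its window can be read in constant time. We run
two copies $A$ and $B$ of it. Copy $A$ holds the true window and answers the
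queries. The updates are grouped into rounds. In each round, $B$ is initialized
and the window is loaded into it around a new anchor. At the end of the round
the two copies swap roles. We keep the following invariant, which holds for the
empty window.
\begin{itemize}
\item[$(*)$] If a round starts with window size $m$, then at that moment both
halves of $A$ have length at least $t = \lfloor m/8 \rfloor$.
\end{itemize}

If $t = 0$, the round consists of a single update. We read the at most seven
letters of the window from $A$, apply the update to this word, and load the
result into $B$ with the anchor in the middle. This takes constant time and
establishes $(*)$ for the next round.

If $t \ge 1$, the round consists of $t$ updates. We pass them on to $A$, which
is permitted by $(*)$. At the start of the round we place the anchor of $B$
after the first $\lfloor m/2 \rfloor$ letters of the window, and store its
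offset from the anchor of $A$ in a counter. The distance from the new anchor to
either end of the window is initially between $4t$ and $4t+4 \le 8t$. It
therefore stays at least $3t$ throughout the round.

After each update we move each end of the window of $B$ towards the
corresponding end of the true window, by nine positions or until the two
coincide. A move outwards pushes the letter that $A$ holds at that position. A
move inwards is a pop. It occurs when the update has just deleted a letter held
by $B$, and it is permitted because the anchor of $B$ lies inside the true
window. After these moves, $B$ thus holds a factor of the true window.

An update increases the distance between corresponding ends by at most one.
Hence this distance is at most $8(t-j)$ once the $j$-th update of the round has
been processed, and at the end of the round $B$ holds the whole window. Both its
halves then have length at least $3t$, while the window size is at most
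$m+t \le 9t+7 \le 16t$. So $(*)$ holds for the next round.

Each operation makes a bounded number of calls to $A$ and $B$, whose windows
never have more than $n$ letters. The algorithm is therefore flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-monoid}]
By Lemma~\ref{lemma-anchor} we may work with an anchored window $uv$. One stack
holds $\pi(u')$ for all suffixes $u'$ of $u$, and another holds $\pi(v')$ for
all prefixes $v'$ of $v$, both in order of increasing length and starting with
$\pi(\eps)$. A push adds one entry at the cost of one multiplication, and a pop
removes one entry. A query returns the product $\pi(u)\pi(v)$ of the two top
entries.
\end{proof}

A regular language is the preimage of a subset of a finite monoid under a
morphism. Together with Lemma~\ref{lemma-ram} this gives:

\begin{corollary} \label{cor-reg}
For each regular language there is a $\tV$-algorithm that has latency $\bigO(1)$
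and uses $\bigO(n)$ bits on a RAM with word size $\bigO(\log n)$.
\end{corollary}

\section{Visibly pushdown languages} \label{sec-vpl}

Let $\Sigma$ be partitioned into a set $\Sigma_c$ of \emph{calls}, a set
$\Sigma_r$ of \emph{returns} and a set $\Sint$ of \emph{internal letters}. A
\emph{visibly pushdown automaton} $\calP$ has a finite state set $Q$, an initial
state $q_0$, a set $F$ of final states, a finite stack alphabet with a bottom
symbol $\bot$, and a transition function $\delta$. In state $p$ it acts as
follows.
\begin{itemize}
\item On a call $a$ with $\delta(p,a) = (\gamma,q)$, it pushes
$\gamma \neq \bot$ and enters state $q$.
\item On a return $b$, it enters state $\delta(p,b,\gamma)$, where $\gamma$ is
the top stack symbol. This symbol is popped unless it is $\bot$.
\item On an internal letter $a$, it enters state $\delta(p,a)$.
\end{itemize}
The language $L(\calP)$ consists of the words that lead from state $q_0$ and
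stack $\bot$ to a state in $F$. The languages of this form are the \emph{visibly
pushdown languages}; nondeterministic automata define the same class
\cite{AlurM04}. We fix $\calP$ for the rest of the section.

The set $W$ of \emph{well-nested} words is generated from $\eps$ and the
internal letters by concatenation and by the operations $x \mapsto axb$ with
$a \in \Sigma_c$ and $b \in \Sigma_r$. While reading $x \in W$, the automaton
never inspects the stack content that it started with, and it ends with the same
content. Hence $x$ induces a map $\phi(x) \colon Q \to Q$ on states. We compose
the maps in the finite monoid $Q^Q$ from left to right and write $\id$ for the
identity. For $x,y \in W$, $a \in \Sigma_c$ and $b \in \Sigma_r$ we have
\begin{equation} \label{eq-phi}
\phi(xy) = \phi(x)\phi(y) \qquad \text{and} \qquad \phi(axb) = [a,\phi(x),b],
\end{equation}
where, for $g \in Q^Q$, the map $[a,g,b]$ sends a state $p$ with
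$\delta(p,a) = (\gamma,q)$ to $\delta(g(q),b,\gamma)$.

In an arbitrary word $w$, match calls and returns like opening and closing
brackets. If $a_1, \dots, a_k$ are the calls and returns that stay unmatched,
then
\begin{equation} \label{eq-fact}
w = w_0 a_1 w_1 \cdots a_k w_k
\quad \text{with } w_0, \dots, w_k \in W
\text{ and } a_1 \cdots a_k \in \Sigma_r^* \Sigma_c^* .
\end{equation}
Conversely, in any factorization of this form the $a_i$ are exactly the
unmatched letters, so the factorization is unique. The \emph{summary} of $w$ is
the sequence
\[
\sigma(w) = \big(\phi(w_0), a_1, \phi(w_1), \dots, a_k, \phi(w_k)\big),
\]
viewed as a word over the finite alphabet
$\Delta = Q^Q \cup \Sigma_c \cup \Sigma_r$. Let $\pi \colon \Delta^* \to Q^Q$ be
the morphism that fixes each element of $Q^Q$ and sends each call or return to
the map on states that it induces when the stack is $\bot$.

\begin{lemma} \label{lemma-summary}
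Let $w \in \Sigma^*$.
\begin{enumerate}[(a)]
\item We have $w \in L(\calP)$ if and only if $\pi(\sigma(w))(q_0) \in F$.
\item For a letter $b$, the summary $\sigma(wb)$ arises from $\sigma(w)$ by the
first applicable rule among
\begin{align*}
(\dots, f) &\to (\dots, f\phi(b)) && \text{if } b \in \Sint, \\
(\dots, f, a, g) &\to (\dots, f\,[a,g,b])
   && \text{if } a \in \Sigma_c \text{ and } b \in \Sigma_r, \\
(\dots, f) &\to (\dots, f, b, \id).
\end{align*}
\item For a letter $a$, the summary $\sigma(aw)$ arises from $\sigma(w)$ by the
first applicable rule among
\begin{align*}
(f, \dots) &\to (\phi(a) f, \dots) && \text{if } a \in \Sint, \\
(g, b, f, \dots) &\to ([a,g,b]\, f, \dots)
   && \text{if } a \in \Sigma_c \text{ and } b \in \Sigma_r, \\
(f, \dots) &\to (\id, a, f, \dots).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Run $\calP$ on the factorization \eqref{eq-fact}. Each $w_i$ acts on the state
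as $\phi(w_i)$ and restores the stack. The returns among the $a_i$ come before
the calls, so they are read with stack $\bot$. The effect of a call on the state
does not depend on the stack. Hence each $a_i$ acts as $\pi(a_i)$, which proves
(a).

For (b), we obtain the factorization \eqref{eq-fact} of $wb$ from that of $w$.
In the three cases, its last well-nested factor is $w_k b$, $w_{k-1} a_k w_k b$
and $\eps$, respectively. In the third case $b$ is a call or all of
$a_1, \dots, a_k, b$ are returns, so $a_1 \cdots a_k b$ lies in
$\Sigma_r^*\Sigma_c^*$ as required. Now apply \eqref{eq-phi}. Part (c) is
symmetric.
\end{proof}

Next we combine the summaries of two words $u$ and $v$. We number their
factorizations \eqref{eq-fact} outwards from the point where the words meet:
\[
u = x_k a_k \cdots x_1 a_1 x_0, \qquad v = y_0 b_1 y_1 \cdots b_\ell y_\ell .
\]
Let $c$ be the number of calls among the $a_i$, let $r$ be the number of returns
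among the $b_i$, and put $h = \min(c,r)$. Then $a_1, \dots, a_h$ are calls and
$b_1, \dots, b_h$ are returns. So the words $z_0 = \eps$ and
$z_i = a_i x_{i-1} z_{i-1} y_{i-1} b_i$ for $1 \le i \le h$ are well-nested, and
\begin{equation} \label{eq-z}
\phi(z_i) = [a_i,\ \phi(x_{i-1})\,\phi(z_{i-1})\,\phi(y_{i-1}),\ b_i].
\end{equation}
Let $U$ be $\sigma(u)$ without its last $2h$ entries, and let $V$ be $\sigma(v)$
without its first $2h$ entries.

\begin{lemma} \label{lemma-product}
We have $\pi(\sigma(uv)) = \pi(U)\, \phi(z_h)\, \pi(V)$.
\end{lemma}

\begin{proof}
By the definition of $z_h$,
\[
uv = \underbrace{x_k a_k \cdots a_{h+1} x_h}_{\text{summary } U} \; z_h \;
     \underbrace{y_h b_{h+1} \cdots b_\ell y_\ell}_{\text{summary } V}.
\]
If $h = c$ then $a_k \cdots a_{h+1} \in \Sigma_r^*$, and if $h = r$ then
$b_{h+1} \cdots b_\ell \in \Sigma_c^*$. In both cases
$a_k \cdots a_{h+1} b_{h+1} \cdots b_\ell \in \Sigma_r^* \Sigma_c^*$. So the
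display is the factorization \eqref{eq-fact} of $uv$, with $x_h z_h y_h$ as one
of its well-nested factors. The claim follows since
$\phi(x_h z_h y_h) = \phi(x_h)\phi(z_h)\phi(y_h)$.
\end{proof}

Our algorithm maintains the three factors of this product.

\begin{theorem} \label{thm-vpl}
For each visibly pushdown language there is a $\tV$-algorithm that has latency
$\bigO(1)$ and uses $\bigO(n)$ bits on a RAM with word size $\bigO(\log n)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemma-ram} and~\ref{lemma-anchor} it is enough to give a flat
anchored algorithm for $L(\calP)$. With the notation above for the current
halves $u$ and $v$, it stores
\begin{itemize}
\item the summaries $\sigma(u)$ and $\sigma(v)$, on two stacks that grow away
from the anchor, together with the counters $c$, $r$ and $h$;
\item a \emph{log} for each half, which is a stack that records for each letter
of the half the instance of the rule from Lemma~\ref{lemma-summary} that was
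applied to the summary of this half when the letter was pushed;
\item the maps $\phi(z_0), \dots, \phi(z_h)$, on one more stack;
\item the words $U$ and $V$, as the windows of two copies of the flat
$\tV$-algorithm for $\pi$ from Theorem~\ref{thm-monoid}.
\end{itemize}
There are only finitely many rule instances, and each stored sequence has length
at most $2n+1$. So the memory has the form required of a flat algorithm.
Initially the logs are empty, the counters are zero, and every other sequence
consists of the single entry $\id$. A query obtains $\pi(U)$ and $\pi(V)$ from
the two copies and is answered by Lemmas~\ref{lemma-product}
and~\ref{lemma-summary}(a). It remains to perform the updates in constant time.

\medskip
\noindent
$\rpush[b]$: We proceed in two steps.
\begin{enumerate}[(i)]
\item Apply the rule from Lemma~\ref{lemma-summary}(b) to the top of $\sigma(v)$
and record it in the log of $v$. Make the same change at the right end of $V$.
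If the rule appends a return, increment $r$.
\item If now $\min(c,r) > h$, then increment $h$, push the map $\phi(z_h)$ given
by \eqref{eq-z}, and delete the last two entries of $U$ and the first two
entries of $V$.
\end{enumerate}
The rule changes only entries that lie to the right of all returns in
$\sigma(v)$. Thus, for the old value of $h$, the first $2h$ entries of
$\sigma(v)$ are untouched. This means that the change takes place inside $V$,
and by \eqref{eq-z} the stored maps $\phi(z_0), \dots, \phi(z_h)$ remain correct.
Since $c$ is unchanged and $r$ grows by at most one, step (ii) brings all data
up to date. The values needed in \eqref{eq-z} are the previous top entry
$\phi(z_{h-1})$ and the entries at heights $2h-1$ and $2h$ of the two summaries,
for the new value of $h$. Both steps take constant time.

\medskip
\noindent
$\rpop$: The right half is nonempty, say $v = v'b$. All the stored sequences and
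the counters $c$, $r$, $h$ are determined by the pair $(u,v)$. They are
therefore exactly what $\rpush[b]$ would produce from the data for $(u,v')$,
whatever the actual order of the earlier updates was. So we run (i) and (ii)
backwards. The top record in the log of $v$ determines the value $r'$ of $r$ for
$v'$. If $\min(c,r') < h$, we undo (ii): we copy the entries at heights $2h-1$
and $2h$ of the two summaries back to $U$ and $V$, pop $\phi(z_h)$, and
decrement $h$. Then we pop the record from the log and use it to undo (i).

\medskip
\noindent
The updates $\lpush$ and $\lpop$ are the mirror images of these, with
Lemma~\ref{lemma-summary}(c) in place of (b) and with the roles of $c$ and $r$
exchanged.
\end{proof}

The space bound in Theorem~\ref{thm-vpl} cannot be improved in general. Already
for the regular language $a\{a,b\}^*$, a window of length $n$ can be read off
letter by letter by alternating $\query$ and $\lpop$. Any algorithm for this
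language must therefore distinguish $2^n$ windows, which takes $\Omega(n)$ bits.

\section{Open problems}

Two further questions from \cite[Section~5]{GJLS22} are whether constant latency
is possible for deterministic one-counter languages and for operator precedence
languages. We do not settle them. By Lemma~\ref{lemma-anchor}, it would be
enough to find flat anchored algorithms. For operator precedence languages, the
first obstacle to our method is that one new letter may trigger an unbounded
number of reductions, so that Lemma~\ref{lemma-summary}(b) has no direct
counterpart.

\end{document}
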